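# Linesearch-free adaptive Bregman proximal gradient: convergence of the iterates and complexity of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method B-adaPG of Ou, Latafat and Themelis selects Bregman proximal gradient stepsizes without a linesearch. We prove their conjecture that, for Bregman kernels with zone, its iterates converge even when every solution lies on the boundary of the domain. We also remove their smoothness hypothesis: convexity and differentiability suffice. Their question on lower bounds for the stepsizes has a negative answer in general, as B-adaPG can be arbitrarily slow on a linear function of one variable. It does attain the rate $O(1/K)$ in standard entropic settings. Finally, we give an explicit stepsize rule that attains the optimal order $L\,D_h(x^\star,x^0)/K$ for every 1-coercive Legendre kernel $h$, after a logarithmic number of iterations. The rule uses one gradient per iteration, and needs neither the relative smoothness modulus $L$ nor values of the differentiable term.

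## 1 Introduction

We study the convex composite problem

$$\operatorname*{minimize}_{x\in\overline C}\ \varphi(x):=f(x)+g(x),\tag{P}$$

where $C=\operatorname{int}\operatorname{dom}h$ for a Legendre kernel $h$ on $\mathbb R^n$, and $f$ is differentiable on $C$. For a function $\psi$ differentiable at $y$, let $D_\psi(x,y)=\psi(x)-\psi(y)-\langle\nabla\psi(y),x-y\rangle$. The Bregman proximal gradient (BPG) iteration with stepsizes $\gamma_k>0$ is

$$x^{k+1}=T_{\gamma_{k+1}}(x^k),\qquad T_\gamma(z):=\operatorname*{arg\,min}_w\Big\{\langle\nabla f(z),w\rangle+g(w)+\tfrac1\gamma D_h(w,z)\Big\}.\tag{1.1}$$

The function $f$ is *$L$-smooth relative to $h$* on $S\subseteq C$ if $D_f\le LD_h$ on $S\times S$. It is *locally* smooth relative to $h$ if every compact convex $S\subset C$ admits such an $L$.

When $L$ is valid on all of $C$, the stepsize $1/L$ gives an error of at most $LD_h(x^\star,x^0)/K$ after $K$ iterations [2, 10]. This order cannot be improved over the class of relatively smooth problems [7]. Our concern is what can be guaranteed when $L$ is unknown, or does not exist, and no linesearch is performed.

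### 1.1 Motivations and related work

**Adaptive methods in the Euclidean setting.** Malitsky and Mishchenko [11] showed that curvature estimates from consecutive gradients can replace a linesearch. Their approach was extended to composite problems in [9] and to locally Hölder gradients in [13]. Recently, Tupitsa [21] added to the merit function a *reserve*, which stores weighted decreases of the cost and pays for later steps. Under local Lipschitz smoothness, these methods have convergent iterates and $O(1/K)$ rates.

**Advances in the Bregman setting.** The adaptive schemes of [1, 20] assume a strongly convex kernel. The mirror Polyak method [8] adapts to relative smoothness, but needs the optimal value or a primal–dual reformulation. The accelerated method of [18] backtracks. The results on BPG iterates in [6] concern stepsizes in a fixed interval below $1/L$.

The closest work is that of Ou, Latafat and Themelis [14], who introduced B-adaPG. For twice continuously differentiable kernels and locally relatively smooth $f$, their main theorem [14, Thm. 2.7] gives the following:

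- $\inf_k\varphi(x^k)$ is the optimal value;
- the iterates converge if a solution lies in $C$;
- for Bregman kernels with zone $C$, the iterates are bounded and exactly one of their limit points is optimal.

The last statement does not exclude other, nonoptimal limit points. Convergence is obtained there only for a damped rule, and is conjectured for the original one [14, Rem. 2.8]. Lower bounds on the stepsizes, which would yield a rate, are also left open [14, §6].

### 1.2 Contribution

We answer both questions.

1. The conjecture is true. Moreover, all conclusions of [14, Thm. 2.7] hold without local relative smoothness (Theorem 2.5).
2. B-adaPG admits no rate and no lower bound on its average stepsize, even when $f$ is linear (Theorem 2.6). Both are recovered for a class of problems that includes entropic ones with boundary solutions (Proposition 2.7).
3. A different explicit rule, B-resPG, has average stepsize of order at least $1/L$ and the optimal order of complexity for every 1-coercive Legendre kernel (Theorem 2.8). It requires no symmetry, strong convexity or second derivatives of the kernel.

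### 1.3 Preliminaries and notation

We write $D=D_h$, $\Delta_\psi(x,y)=D_\psi(x,y)+D_\psi(y,x)$ and $[t]_+=\max\{t,0\}$, with the convention $1/0=\infty$. The optimal value of (P) is $\varphi^\star$. Along the iterates, we set

$$D_k=D(x^k,x^{k-1}),\qquad \Delta_k=\Delta_h(x^k,x^{k-1}),\qquad \Gamma_k=\gamma_1+\dots+\gamma_k,$$

$$P_k(x)=\varphi(x^k)-\varphi(x),\qquad P_k=\varphi(x^k)-\varphi^\star .$$

The three-point identity [5] reads

$$D_\psi(x,z)=D_\psi(x,y)+D_\psi(y,z)+\langle x-y,\nabla\psi(y)-\nabla\psi(z)\rangle.\tag{1.2}$$

**Fact 1.1** ([3], [17, §26]). *Let $h$ be Legendre and 1-coercive. Then $h^*$ is finite on $\mathbb R^n$, $\nabla h^*=(\nabla h)^{-1}$, and $D(x,y)=D_{h^*}(\nabla h(y),\nabla h(x))$ on $C\times C$. For $x\in C$, the sublevel sets of $D(x,\cdot)$ are compact subsets of $C$.*

**Fact 1.2** ([17, Thms. 10.2 and 20.5]). *A lower semicontinuous (lsc) convex function that is finite on a polyhedron is continuous relative to it.*

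**Fact 1.3** (Pauwels [15, Cor. 1]). *Let $h$ be Legendre and continuous on $\operatorname{dom}h=\overline C$. If $D(x,y^k)\to0$ whenever $C\ni y^k\to x$, then the intersection of $\overline C$ with any polytope is a polytope.*

## 2 Problem setting and algorithms

The following assumption is in force throughout.

**Assumption 2.1.** The functions $h,f,g$ are proper, lsc and convex, and:

1. $h$ is Legendre and 1-coercive;
2. $\operatorname{dom}h\subseteq\operatorname{dom}f$, and $f$ is differentiable on $C$;
3. $\operatorname{dom}g\cap C\ne\emptyset$;
4. (P) has a solution.

By convexity, $\nabla f$ is continuous on $C$. For $z\in C$, the point $y=T_\gamma(z)$ is well defined, lies in $C\cap\operatorname{dom}g$, and is characterized by

$$\tfrac1\gamma\big(\nabla h(z)-\nabla h(y)\big)-\nabla f(z)\in\partial g(y).\tag{2.1}$$

The next two assumptions are used only where stated.

**Assumption 2.2.** The kernel $h$ is twice continuously differentiable on $C$, with $\nabla^2h\succ0$.

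**Assumption 2.3** (Bregman with zone $C$ [19, Def. 2.1]).

1. $h$ is strictly convex and continuous on $\operatorname{dom}h=\overline C$;
2. $D(x,y^k)\to0$ whenever $C\ni y^k\to x$;
3. $D(x,\cdot)$ is level bounded for every $x\in\overline C$.

**Remark 2.4.** The standing hypothesis of [14] consists of Assumptions 2.1 and 2.2 together with local relative smoothness. Its zone assumption refers to the definition above but displays only items 2 and 3. Item 1 enters its proof through [19, Thm. 2.4]. Example 5.1 shows that without strict convexity on the boundary, both convergence and uniqueness of the optimal limit point fail.

### 2.1 Local estimates

For $k\ge1$, let

$$u_k=\nabla h(x^k)-\nabla h(x^{k-1}),\qquad v_k=\nabla f(x^k)-\nabla f(x^{k-1}),\qquad s_k=v_k-u_k/\gamma_k .$$

By (2.1), $s_k-\nabla f(x^k)\in\partial g(x^k)$, so $s_k\in\partial\varphi(x^k)$. Given $\delta_{k+1}>0$, the curvature estimates of [14] are

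$$\ell_k=\frac{\Delta_f(x^k,x^{k-1})}{\Delta_k},\qquad \Lambda_k=\frac{2D_{h^*}\big(\nabla h(x^k)-\delta_{k+1}\gamma_ks_k,\nabla h(x^k)\big)}{\delta_{k+1}^2\,\Delta_k}.$$

If $x^k=x^{k-1}$, then $x^k$ solves (P). When using these estimates, we assume that this does not happen.

We also use the decrease predicted by the linearized model at $z\in C\cap\operatorname{dom}g$:

$$m(w;z):=g(z)-g(w)-\langle\nabla f(z),w-z\rangle=\varphi(z)-\varphi(w)+D_f(w,z).\tag{2.2}$$

### 2.2 Algorithms and main results

Let $\rho_k=\gamma_k/\gamma_{k-1}$. The two methods of [14] start from $x^0\in C$ and $\gamma_0,\gamma_1>0$. For $k\ge1$ they set

$$\hat\rho_{k+1}=\sqrt{\beta+\rho_k},\qquad \rho_{k+1}=\min\Big\{\hat\rho_{k+1},\ \frac{c_k}{2\hat\rho_{k+1}[\Lambda_k-(1-\gamma_k\ell_k)]_+}\Big\},\tag{2.3}$$

with the parameters below. The constant $\kappa$ appears only in the analysis.

| | $\beta$ | $\delta_{k+1}$ | $c_k$ | $\kappa$ |
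|---|---|---|---|---|
| B-adaPG | $1$ | $2\hat\rho_{k+1}$ | $D_k/\Delta_k$ | $1/2$ |
| B-adaPG$_\alpha$ | $(1+\alpha)/2$ | $\hat\rho_{k+1}/\beta$ | $\alpha$ | $1$ |

The second method applies when $h$ has a symmetry coefficient $\alpha\in(0,1]$, so that $D(x,y)\ge\alpha D(y,x)$ on $C\times C$.

**Theorem 2.5** (convergence). *Under Assumptions 2.1 and 2.2, the iterates of B-adaPG satisfy $\liminf_k\varphi(x^k)=\varphi^\star$. Moreover:*

1. *If (P) has a solution in $C$, then $(x^k)$ converges to a solution in $C$, and $\varphi(x^k)\to\varphi^\star$.*
2. *If Assumption 2.3 holds, then $(x^k)$ converges to a solution.*

*The same holds for B-adaPG$_\alpha$ whenever it applies.*

No rate can be added to this theorem.

**Theorem 2.6** (arbitrarily slow convergence). *Let $0<\varepsilon_k\to0$, and take $n=1$, $f(x)=x$ and $g=0$. There is a kernel with domain $[0,\infty)$ satisfying Assumptions 2.1–2.3 such that, for every initialization, B-adaPG has $\varphi(x^k)-\varphi^\star\ge\varepsilon_k$ for all large $k$. Moreover, $\Gamma_k=O(1/\varepsilon_k)$.*

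Here $f$ is $L$-smooth relative to $h$ for every $L>0$. Yet, for $\varepsilon_k=k^{-1/2}$, the average stepsize tends to zero. The construction uses a kernel whose curvature oscillates strongly, which the next result excludes.

**Proposition 2.7.** *In either case of Theorem 2.5, let $x^\star$ be the limit. Suppose that, for some $M,\mu,G>0$:*

1. *$\nabla^2h^*(\xi+u)\preceq e^{M\|u\|}\nabla^2h^*(\xi)$ for all $\xi,u$;*
2. *on the intersection of $C$ with a ball around $x^\star$, $\nabla f$ is Lipschitz and $\nabla^2h\succeq\mu I$;*
3. *$\|u_k\|\le G\gamma_k+o(1)$.*

*Then $\liminf_K\Gamma_K/K>0$ and $\min_{k\le K}P_k=O(1/K)$.*

Condition 1 is in the spirit of the dual kernel conditioning of [16]. Quadratic kernels and the Boltzmann–Shannon entropy meet the requirements on $h$. Condition 3 is automatic if $x^\star\in C$, and follows from (2.1) and condition 2 if $g$ is real valued. It also holds for the entropy with $g$ the indicator of the simplex, where $\|u_k\|_\infty\le2\gamma_k\|\nabla f(x^{k-1})\|_\infty$ for $k\ge2$.

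For arbitrary kernels, we propose a rule that maintains a target stepsize $\tau_k$, a weight $a_k$ and a reserve $R_k$.

> **B-resPG.** Choose $x^0\in C\cap\operatorname{dom}g$ and $\tau_0,R_0>0$. Set $a_0=4\tau_0$ and $q=5/4$. For $k=0,1,\dots$:
>
> 1. Compute
> $$y^k=T_{\tau_k}(x^k),\qquad \gamma_{k+1}=\min\Big\{\tau_k,\frac{R_k}{4m(y^k;x^k)}\Big\},\qquad x^{k+1}=T_{\gamma_{k+1}}(x^k).$$
> 2. If $\gamma_{k+1}=\tau_k$ (a *full* iteration), set $\tau_{k+1}=q\tau_k$. Otherwise (a *clipped* iteration), set $\tau_{k+1}=\tau_k/q$.
> 3. With $m_k=m(x^{k+1};x^k)$ and $d_k=m_k-\Delta_f(x^{k+1},x^k)$, set
> $$a_{k+1}=\min\Big\{a_k+\gamma_{k+1},\frac{R_k}{4[-d_k]_+}\Big\},\qquad R_{k+1}=R_k-2\gamma_{k+1}m_k+a_{k+1}d_k .$$

There is no inner loop, and $f$ is accessed only through $\nabla f(x^k)$. The point $y^k$ takes the place of the look-ahead in $\Lambda_k$. A second proximal step is needed only at clipped iterations. Unlike B-adaPG, the rule uses values of $g$.

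The reserve and the weight have Euclidean counterparts in [21]. Controlling a mirror step through the model rather than through the stepsize appears in [12].

**Theorem 2.8** (complexity of optimal order). *Let Assumption 2.1 hold, let $f$ be locally smooth relative to $h$, and consider B-resPG.*

1. *One has $\liminf_k\varphi(x^k)=\varphi^\star$. If (P) has a solution in $C$, or if Assumption 2.3 holds, then $(x^k)$ converges to a solution.*
2. *Suppose that $f$ is $L$-smooth relative to $h$ on a set containing all $x^k$ and $y^k$, with $L>0$. Let $x^\star\in\operatorname{dom}h$ be a solution, and set*
$$V_0=D(x^\star,x^0)+4\tau_0P_0+R_0,\qquad K_0=80\ln\frac{V_0}{R_0}+5|\ln(L\tau_0)|+11 .$$
*Then $\varphi(x^k)\to\varphi^\star$, and for every $K>K_0$,*
$$\Gamma_K\ge\frac{K-K_0}{200L},\qquad \min_{k\le K}\varphi(x^k)-\varphi^\star\le\frac{200\,L\,V_0}{K-K_0}.\tag{2.4}$$

Small values of $\tau_0$ and $R_0$ bring $V_0$ arbitrarily close to $D(x^\star,x^0)$ at a logarithmic cost. The error bound also holds at a computable weighted average of the iterates, given in §4.4.

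## 3 Main inequalities

Both analyses start from the following standard estimate.

**Lemma 3.1.** *Let $z\in C\cap\operatorname{dom}g$ and $y=T_\gamma(z)$. For $x\in\operatorname{dom}h\cap\operatorname{dom}g$,*

$$D(x,y)+D(y,z)+\gamma\, m(x;z)\le D(x,z)+\gamma\, m(y;z),\tag{3.1}$$

*where $m(x;z)\ge\varphi(z)-\varphi(x)$. Moreover,*

$$\Delta_h(y,z)\le\gamma\, m(y;z),\tag{3.2}$$

*and $\gamma\mapsto m(T_\gamma(z);z)$ is nondecreasing.*

*Proof.* By (2.1), $\gamma\big(m(y;z)-m(x;z)\big)\ge\langle\nabla h(z)-\nabla h(y),x-y\rangle$. Identity (1.2) gives (3.1), and the choice $x=z$ gives (3.2). The bound on $m(x;z)$ follows from (2.2).

The point $T_\gamma(z)$ maximizes $\gamma m(\cdot\,;z)-D(\cdot,z)$. Adding the resulting inequalities for two stepsizes $\gamma,\gamma'$ yields $(\gamma-\gamma')\big(m(T_\gamma(z);z)-m(T_{\gamma'}(z);z)\big)\ge0$. ∎

### 3.1 A merit function for B-adaPG and B-adaPG$_\alpha$

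This subsection follows [14, §3], but retains the slack produced when $\rho_k<\hat\rho_k$. For $k\ge2$, let

$$\sigma_k=\hat\rho_k-\rho_k\ge0,\qquad \vartheta_k=\hat\rho_k/\beta\ge1,$$

$$B_{k+1}=\gamma_{k+1}\langle s_k,x^k-x^{k+1}\rangle,\qquad E_k=\rho_{k+1}\vartheta_{k+1}\Lambda_k\Delta_k .$$

Since $1/\sqrt2\le\hat\rho_{k+1}\le\sqrt{1+\hat\rho_k}$, the sequence $(\hat\rho_k)$ is bounded and eventually at most $2$.

The inclusion $s_k-\nabla f(x^k)\in\partial g(x^k)$ and Lemma 3.1 give

$$\Delta_{k+1}\le\gamma_{k+1}m(x^{k+1};x^k)\le B_{k+1},\tag{3.3}$$

$$D(x,x^{k+1})+D_{k+1}+\gamma_{k+1}P_k(x)\le D(x,x^k)+B_{k+1}.\tag{3.4}$$

The Bregman–Young inequality [14, Lem. 3.2] is Fenchel's inequality for $D(\cdot,x^k)$:

$$\langle y-x^k,\xi\rangle\le D(y,x^k)+D_{h^*}\big(\nabla h(x^k)+\xi,\nabla h(x^k)\big).$$

Take $\xi=-\delta_{k+1}\gamma_ks_k$ and note that $\delta_{k+1}=\vartheta_{k+1}/\kappa$. For every $y\in\operatorname{dom}h$ we obtain

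$$\gamma_{k+1}\langle s_k,x^k-y\rangle\le\frac{\rho_{k+1}}{\delta_{k+1}}D(y,x^k)+\frac{E_k}{2\kappa}.\tag{3.5}$$

For both methods, $c_k\Delta_k/(2\beta)\le\kappa D_k$. Also, $(1-\gamma_k\ell_k)\Delta_k=\gamma_k\langle s_k,x^{k-1}-x^k\rangle$. Rule (2.3) therefore implies

$$E_k\le\kappa D_k+\rho_{k+1}\vartheta_{k+1}(1-\gamma_k\ell_k)\Delta_k\le\kappa D_k+\gamma_{k+1}\vartheta_{k+1}(P_{k-1}-P_k).\tag{3.6}$$

**Lemma 3.2.** *For $x\in\operatorname{dom}h\cap\operatorname{dom}g$ and $k\ge2$, define*

$$U_k(x)=D(x,x^k)+\gamma_k(1+\vartheta_k)P_{k-1}(x)+\kappa D_k,\qquad w_k=\gamma_k(1+\vartheta_k)-\gamma_{k+1}\vartheta_{k+1}.$$

*Then $w_k\ge\gamma_k(\sigma_k+\sigma_{k+1})$, and*

$$B_{k+1}\le E_k+\Big(1-\kappa-\frac{\sigma_{k+1}}{2\hat\rho_{k+1}}\Big)D_{k+1},\tag{3.7}$$

$$U_{k+1}(x)\le U_k(x)-w_kP_{k-1}(x)-\frac{\sigma_{k+1}}{2\hat\rho_{k+1}}D_{k+1}.\tag{3.8}$$

*Proof.* From $\hat\rho_{k+1}^2=\beta+\rho_k$ we get $w_k=\gamma_k(\sigma_k/\beta+\vartheta_{k+1}\sigma_{k+1})$, which gives the first assertion.

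For B-adaPG, (3.7) is (3.5) with $y=x^{k+1}$. For B-adaPG$_\alpha$, we have $2\beta D_{k+1}\le\Delta_{k+1}\le B_{k+1}$. Hence (3.5) gives $2B_{k+1}\le(\rho_{k+1}/\hat\rho_{k+1})B_{k+1}+E_k$, that is,

$$B_{k+1}\le E_k-\frac{\sigma_{k+1}}{\hat\rho_{k+1}}B_{k+1}.$$

Since $B_{k+1}\ge D_{k+1}$, (3.7) follows. Combining (3.4), (3.7) and (3.6) gives (3.8). ∎

### 3.2 A merit function for B-resPG

**Lemma 3.3.** *B-resPG satisfies $0\le\gamma_{k+1}m_k\le R_k/4$ and $R_{k+1}\ge R_k/4>0$. If $d_k\ge0$, then $R_{k+1}\ge R_k/2$. For $x\in\operatorname{dom}h\cap\operatorname{dom}g$, define*

$$V_k(x)=D(x,x^k)+a_kP_k(x)+R_k,\qquad \omega_k=a_k+\gamma_{k+1}-a_{k+1}\ge0 .$$

*Then*

$$V_{k+1}(x)\le V_k(x)-\omega_kP_k(x)-\gamma_{k+1}m_k.\tag{3.9}$$

*Proof.* Assume inductively that $R_k>0$. Since $\gamma_{k+1}\le\tau_k$, Lemma 3.1 gives $0\le m_k\le m(y^k;x^k)$, so $\gamma_{k+1}m_k\le R_k/4$. Together with $a_{k+1}d_k\ge-R_k/4$, this proves the bounds on $R_{k+1}$.

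By (3.1), (2.2) and $D_f\le\Delta_f$,

$$D(x,x^{k+1})\le D(x,x^k)-\gamma_{k+1}P_k(x)+\gamma_{k+1}m_k,\qquad P_{k+1}(x)\le P_k(x)-d_k.\tag{3.10}$$

Add the first inequality, $a_{k+1}$ times the second, and the update of $R_k$. ∎

## 4 Convergence analysis

### 4.1 Proof outline

Under rule (2.3), the stepsizes grow geometrically unless $\sigma_k$ is appreciably positive, in which case we say that the method *brakes*. By (3.8), braking dissipates the merit function. This leaves one scenario to exclude: infinitely often, the method jumps from near a solution to a distant point and then brakes abruptly at almost no cost. We exclude it by applying (3.5) at a point extrapolated far beyond the next iterate. Fact 1.3 makes the extrapolation feasible.

For B-resPG, clipping a small target stepsize certifies that a large decrease of the cost is available. A few later steps realize part of this decrease, which multiplies the reserve. Since the reserve is bounded, small steps cannot be too frequent. A related trade-off between small steps and progress is used in [8].

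### 4.2 Auxiliary lemmas

**Lemma 4.1.** *For each of the three methods, if $\Gamma_k\to\infty$, then $\liminf_kP_k=0$. Otherwise, the iterates lie in a compact subset of $C$.*

*Proof.* Telescoping (3.8) from $N\ge2$, and (3.9) from $N\ge0$, gives respectively

$$D(x,x^{K+1})+\sum_{k=N}^Kw_kP_{k-1}(x)+\gamma_{K+1}(1+\vartheta_{K+1})P_K(x)\le U_N(x),\tag{4.1}$$

$$D(x,x^K)+R_K+\sum_{k=N}^{K-1}\omega_kP_k(x)+a_KP_K(x)\le V_N(x).\tag{4.2}$$

The coefficients of the terms $P_k(x)$ are nonnegative. They sum to $\gamma_N\vartheta_N+\Gamma_{K+1}-\Gamma_{N-1}$ in (4.1), and to $a_N+\Gamma_K-\Gamma_N$ in (4.2).

Fix $x\in C\cap\operatorname{dom}g$. If $\Gamma_k\to\infty$, then $\liminf_k\varphi(x^k)\le\varphi(x)$, because $N$ is arbitrary. Letting $x$ approach a solution along a segment proves the first assertion. If $(\Gamma_k)$ is bounded, then so is $D(x,x^k)$, because $P_k(x)\ge\varphi^\star-\varphi(x)$. Fact 1.1 applies. ∎

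The next lemma lets us treat interior and boundary solutions together.

**Lemma 4.2.** *Let $Z=C$, or let $Z=\overline C$ and suppose that Assumption 2.3 holds. Let $x\in Z$ and $C\ni y^k\to x$.*

1. *$D(x,y^k)\to0$, and the sublevel sets of $D(x,\cdot)$ have compact closure contained in $Z$.*
2. *If $Z\ni z^k\to z\in Z$ and $D(z^k,y^k)\to0$, then $z=x$.*
3. *Fix $t\ge1$. For all large $k$, the point $y^k_t=x+t(y^k-x)$ lies in $Z$, and*
$$D_\psi(y_t^k,z)+(t-1)D_\psi(x,z)\le tD_\psi(y^k,z)+1\qquad\text{for all }z\in C,\ \psi\in\{h,f\}.$$

*Proof.* Assertion 1 follows from continuity of $\nabla h$ and Fact 1.1 if $Z=C$, and is assumed otherwise.

Near each of its points, $Z$ coincides with a cone having that point as apex. Moreover, $h$ and $f$ are continuous on $Z$. Both properties are clear for $Z=C$, and follow from Facts 1.3 and 1.2 for $Z=\overline C$.

For assertion 2, pass to the limit in

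$$h(z^k)+h(y^k)-2h\big(\tfrac{z^k+y^k}2\big)=D(z^k,y^k)-2D\big(\tfrac{z^k+y^k}2,y^k\big)\le D(z^k,y^k),$$

and use strict convexity on $Z$.

For assertion 3, the cone property gives $y^k_t\in Z$ for large $k$. Since $D_\psi(\cdot,z)-\psi$ is affine,

$$D_\psi(y_t^k,z)+(t-1)D_\psi(x,z)-tD_\psi(y^k,z)=\psi(y^k_t)+(t-1)\psi(x)-t\psi(y^k).$$

The right-hand side is independent of $z$ and tends to zero. ∎

### 4.3 Proof of Theorem 2.5

Call an index $k\ge2$ *braking* if $\sigma_k\ge1/50$. Since $\beta\ge1/2$, rule (2.3) gives

$$k\text{ not braking}\ \Rightarrow\ \rho_k>\tfrac23,\qquad\quad k-1\text{ and }k\text{ not braking}\ \Rightarrow\ \rho_k>1.05.\tag{4.3}$$

We first treat summable stepsizes. This is the step that removes the smoothness hypothesis.

**Claim 1.** *If $(\Gamma_k)$ is bounded, then $(x^k)$ converges to a solution in $C$, and $\liminf_kP_k=0$.*

*Proof.* By Lemma 4.1, the iterates lie in a compact convex subset of $C$. On this set, $\nabla^2h\succeq\mu I$ and $\|\nabla f\|\le G$ for some $\mu,G>0$. With $e_k=\|x^k-x^{k-1}\|$, inequality (3.2) gives, for $k\ge2$,

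$$g(x^{k-1})-g(x^k)\ge\frac{\mu e_k^2}{\gamma_k}-Ge_k\ge e_k-\frac{(G+1)^2}{4\mu}\gamma_k .$$

As $g$ is bounded below on compact sets, $\sum_ke_k<\infty$. Thus $x^k\to\bar x\in C$, and $u_k,v_k\to0$.

Suppose that $\liminf_k\|s_k\|>0$. Then $\|u_k\|/\gamma_k=\|v_k-s_k\|$ is eventually bounded away from zero, so $\gamma_k\|v_k\|=o(\|u_k\|)$ and $-\gamma_ks_k=u_k+o(\|u_k\|)$. Let $Q=\nabla^2h^*(\nabla h(\bar x))\succ0$. By Taylor's formula, each of $\Delta_k$, $2D_k$ and $\Lambda_k\Delta_k$ equals $(1+o(1))\langle Qu_k,u_k\rangle$. Moreover,

$$0\le\gamma_k\ell_k\Delta_k\le\gamma_k\|v_k\|e_k=o(\|u_k\|^2).$$

Hence $\Lambda_k\to1$, $\gamma_k\ell_k\to0$, and $c_k$ has a positive limit. By (2.3), $\sigma_k=0$ eventually, and (4.3) contradicts summability of the stepsizes.

Therefore $s_k\to0$ along a subsequence. For any solution $x^\star$, we have $P_k\le\langle s_k,x^k-x^\star\rangle\to0$ along this subsequence. By lower semicontinuity, $\bar x$ is optimal. ∎

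Claim 1 and Lemma 4.1 prove that $\liminf_kP_k=0$ in all cases. To prove convergence of the iterates, we may now assume $\Gamma_k\to\infty$.

Take $Z=C$ for assertion 1 and $Z=\overline C$ for assertion 2, and fix a solution $x^\star\in Z$. For every solution $x\in Z$, the sequence $U_k(x)$ is nonnegative and nonincreasing. Put $\bar U=U_2(x^\star)$. From (3.6), (3.7) and $w_k\ge0$ we obtain, for $k\ge2$,

$$D(x^\star,x^k)\le\bar U,\qquad D_k\le2\bar U,\qquad E_k\le\bar U,\qquad B_{k+1}\le2\bar U.\tag{4.4}$$

In particular, the iterates lie in a compact subset of $Z$.

**Claim 2.** *If only finitely many indices are braking, then $(x^k)$ converges to a solution.*

*Proof.* By (4.3), $\gamma_k\to\infty$. Since $\gamma_{k+1}P_k\le\bar U$, every limit point is optimal.

For two limit points $x,x'$, the sequence $D(x,x^k)-D(x',x^k)=U_k(x)-U_k(x')$ converges. Its limit is nonpositive, as seen along a subsequence tending to $x$, and nonnegative, as seen along one tending to $x'$. So $D(x',x^k)\to0$ along the first subsequence, and Lemma 4.2(2) gives $x=x'$. ∎

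Assume from now on that $J=\{j\ge3: j+1\text{ is braking}\}$ is infinite. For $j\in J$, we have $w_j\ge\gamma_j/50$ and $w_{j+1}\ge\gamma_{j+1}/50$. Summing (3.8) therefore gives

$$\sum_{j\in J}\big(\gamma_jP_{j-1}+\gamma_{j+1}P_j+D_{j+1}\big)<\infty.\tag{4.5}$$

**Claim 3.** *The sequence $(x^j)_{j\in J}$ has an optimal limit point.*

*Proof.* Suppose not. By compactness and lower semicontinuity, $P_j$ is bounded away from zero for large $j\in J$. Then (4.5) gives $\sum_{j\in J}\gamma_{j+1}<\infty$.

If $j'<j$ are consecutive elements of $J$, none of $j'+2,\dots,j$ is braking. By (4.3), $\sum_{k=j'+1}^j\gamma_k$ is at most an absolute constant times $\gamma_j$. Consequently,

$$\sum_{j\in J}\gamma_j=\infty,\qquad\text{whereas}\qquad\sum_{j\in J}\gamma_j(P_{j-1}+\rho_{j+1})<\infty .$$

We can thus pass to a subsequence of $J$ along which

$$P_{j-1}\to0,\quad\rho_{j+1}\to0,\quad\gamma_{j+1}\to0,\quad x^{j-1}\to\bar x,\quad x^j\to x',\quad x^{j+1}\to x'.$$

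The last two limits agree by (4.5) and Lemma 4.2(2). The point $\bar x$ is optimal and $x'$ is not. All limits below are taken along this subsequence.

Consider the affine functions $A_j(y)=\gamma_{j+1}\langle s_j,x^j-y\rangle$, so that $B_{j+1}=A_j(x^{j+1})$. Apply (1.2) to both $h$ and $f$, and discard nonpositive terms. This gives

$$A_j(x')\le\rho_{j+1}D(x',x^{j-1})+\gamma_{j+1}D_f(x',x^j)+\gamma_{j+1}D_f(x^j,x^{j-1}).$$

Lemma 4.2(3), applied to $x^j\to x'$ with $t=2$, gives $D(x',x^{j-1})\le2D_j+1$ and $D_f(x',x^j)\le1$ for large $j$. By (2.2) and (3.3), $D_f(x^j,x^{j-1})\le P_j+B_j/\gamma_j$. Hence, by (4.4) and (4.5),

$$A_j(x')\le\rho_{j+1}(2D_j+1+B_j)+\gamma_{j+1}+\gamma_{j+1}P_j\to0.\tag{4.6}$$

Now fix $t\ge1$ and set $z^j=x'+t(x^{j+1}-x')$. By Lemma 4.2(3), $z^j\in Z$ and $D(z^j,x^j)\le tD_{j+1}+1$ for large $j$. Since $\delta_{j+1}\ge1$ and $2\kappa\ge1$, inequality (3.5) at $y=z^j$ gives

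$$tB_{j+1}-(t-1)A_j(x')=A_j(z^j)\le\rho_{j+1}(tD_{j+1}+1)+\bar U .$$

With (4.6), this yields $\limsup B_{j+1}\le\bar U/t$. As $t$ is arbitrary and $B_{j+1}\ge0$, we conclude that $B_{j+1}\to0$.

Finally, (3.4) and (4.5) give

$$U_{j+1}(x^\star)-U_j(x^\star)\le B_{j+1}-\kappa D_j+o(1).$$

The left-hand side tends to zero, so $D_j\to0$. Lemma 4.2(2) gives $x'=\bar x$, a contradiction. ∎

Let $x^j\to\bar x$ along a subsequence of $J$, with $\bar x$ optimal. By (4.5) and Lemma 4.2, $x^{j+1}\to\bar x$ and $U_{j+1}(\bar x)\to0$ along it. By monotonicity, $D(\bar x,x^k)\le U_k(\bar x)\to0$ along the whole sequence. Lemma 4.2(2) then shows that $x^k\to\bar x$.

It remains to show that $P_k\to0$ when $\bar x\in C$. Near $\bar x$ we have $\mu I\preceq\nabla^2h\preceq\mu'I$ for some $\mu,\mu'>0$. If $k$ is large and $P_k>P_{k-1}$, then $\langle s_k,x^k-x^{k-1}\rangle>0$. This implies $\mu\|x^k-x^{k-1}\|\le\gamma_k\|v_k\|$, and hence $\|s_k\|\le(1+\mu'/\mu)\|v_k\|$. So $P_k\le\langle s_k,x^k-\bar x\rangle$ tends to zero along the indices at which the cost increases. Together with $\liminf_kP_k=0$, this gives $P_k\to0$. ∎

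### 4.4 Proof of Theorem 2.8

The main step is a lower bound on the sum of the stepsizes.

**Lemma 4.3.** *Consider B-resPG. Suppose that $f$ is $L$-smooth relative to $h$ on a set containing all $x^k$ and $y^k$, and that $R_k+a_kP_k\le W$ for all $k$. Then, for every $K$,*

$$K\le200L\Gamma_K+80\ln(W/R_0)+5|\ln(L\tau_0)|+11 .$$

*Proof.* **Step 1: weights and reserve.** By (3.2), $\Delta_f(x^{k+1},x^k)\le L\gamma_{k+1}m_k$. Therefore

$$d_k\ge(1-L\gamma_{k+1})m_k\ge-LR_k/4.\tag{4.7}$$

It follows that $a_{k+1}\ge\min\{a_k+\gamma_{k+1},1/L\}$, and by induction that $a_k\ge\min\{4\tau_0+\Gamma_k,1/L\}$. A full iteration increases $4\tau_k$ by exactly $\gamma_{k+1}$, so $4\tau_j\le4\tau_0+\Gamma_j$. Hence

$$a_k\ge\min\{4\tau_j,1/L\}\qquad\text{for all }j\le k.\tag{4.8}$$

If $L\gamma_{k+1}\le1$, then $d_k\ge0$ and

$$R_{k+1}-R_k\ge\big[(a_k+\gamma_{k+1})(1-L\gamma_{k+1})-2\gamma_{k+1}\big]m_k.\tag{4.9}$$

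If $L\gamma_{k+1}\le1/3$, then $a_k\ge3\gamma_{k+1}$ by (4.8), and the bracket is nonnegative. By Lemma 3.3, $R_{k+1}\ge R_k/2$ if $L\gamma_{k+1}\le1$, and $R_{k+1}\ge R_k/4$ always. These three cases show that

$$k\mapsto8^{L\Gamma_k}R_k\quad\text{is nondecreasing}.\tag{4.10}$$

**Step 2: blocks.** Let $\lambda$ be the number of the form $\tau_0q^i$, $i\in\mathbb Z$, that lies in $\big(\frac1{10L},\frac1{8L}\big]$. Let $N$ be the number of clipped iterations $k<K$ with $\tau_k\le\lambda$. We cover these iterations by disjoint blocks of consecutive iterations.

A block starts at the first such iteration $b$ not yet covered. It is *complete*, and ends, as soon as it contains two full iterations with at most one clipped iteration between them. If this has not happened by iteration $K-1$, it ends there and is *incomplete*.

Write $\uparrow$ for a full iteration and $\downarrow$ for a clipped one. A block reads

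$$\downarrow^{n_1}\uparrow\,\downarrow^{n_2}\uparrow\cdots\uparrow\,\downarrow^{n_p},\qquad n_1\ge1,\quad n_2,\dots,n_p\ge2,$$

followed by a suffix. The suffix is $\uparrow\uparrow$ or $\uparrow\downarrow\uparrow$ for a complete block. It is empty, $\uparrow$ or $\uparrow\downarrow$ for an incomplete one.

Let $i$ be the last iteration of the run $\downarrow^{n_p}$. Then $\tau_i=q^{-r}\tau_b$, where $r=n_1+\dots+n_p-p\ge p-1$. The block contains at most $r+p+1\le2(r+1)$ clipped iterations. Throughout the block, $\tau_k\le\tau_b\le1/(8L)$, and $a_k\ge4\tau_b$ by (4.8).

**Step 3: the gain of a block.** Put $\hat m=m(y^i;x^i)$. Since iteration $i$ is clipped, $\hat m>R_i/(4\tau_i)$. By (3.2) and (2.2),

$$D(y^i,x^i)\le\tau_i\hat m,\qquad\varphi(x^i)-\varphi(y^i)\ge(1-L\tau_i)\hat m\ge\tfrac78\hat m.\tag{4.11}$$

For an incomplete block, we only use the consequence

$$W\ge R_i+4\tau_b\cdot\tfrac78\hat m\ge(1+q^r/8)R_i.\tag{4.12}$$

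Now let the block be complete, with last iteration $e-1$. Its last two full steps have size at least $\tau_i/q$, so $\Gamma_e-\Gamma_i\ge\frac85\tau_i$. For $i\le k<e$, the cost is nonincreasing by (4.7) and (3.10). Moreover, (3.1), (2.2) and $\gamma_{k+1}D_f(x^{k+1},x^k)\le D_{k+1}$ give

$$D(y^i,x^{k+1})+\gamma_{k+1}\big(\varphi(x^{k+1})-\varphi(y^i)\big)\le D(y^i,x^k).$$

Summing and using (4.11), we get $\varphi(x^e)-\varphi(y^i)\le\frac58\hat m$. Therefore

$$\sum_{k=i}^{e-1}m_k\ge\varphi(x^i)-\varphi(x^e)\ge\tfrac14\hat m .$$

In the block, the bracket in (4.9) is at least $\frac78a_k-\frac98\gamma_{k+1}\ge2\tau_b$. Hence

$$R_e\ge R_i+\tfrac12\tau_b\hat m\ge(1+q^r/8)R_i.\tag{4.13}$$

**Step 4: counting.** Only the last block can be incomplete, and $R_K\le W$. So (4.10), (4.12) and (4.13) imply

$$\prod_{\text{blocks}}(1+q^r/8)\le8^{L\Gamma_K}\,W/R_0 .$$

For integers $r\ge0$, we have $\ln(1+q^r/8)\ge(r+1)/20$. Indeed, the difference is convex in $r$, and its values at $r=3,4,5$ are $0.018\ldots$, $0.016\ldots$ and $0.023\ldots$. It follows that

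$$N\le40\big(L\Gamma_K\ln8+\ln(W/R_0)\big).$$

Let $N'$ be the number of full iterations $k<K$ with $\tau_k\ge\lambda$. Then $N'\le\Gamma_K/\lambda\le10L\Gamma_K$. The integer $\log_q(\tau_k/\lambda)$ changes by $\pm1$ at each iteration. Among the iterations $k<K$, therefore:

- at most $N'+[\log_q(\tau_0/\lambda)]_+$ are clipped with $\tau_k>\lambda$;
- at most $N+[\log_q(\lambda/\tau_0)]_+$ are full with $\tau_k<\lambda$.

Thus $K\le2N+2N'+|\log_q(\tau_0/\lambda)|$. The result follows from $20+80\ln8<200$ and $|\log_q(\tau_0/\lambda)|\le5|\ln(L\tau_0)|+11$. ∎

*Proof of assertion 1.* Suppose that $(\Gamma_k)$ is bounded, and fix $x\in C\cap\operatorname{dom}g$. By (4.2),

$$D(x,x^k)+R_k+a_kP_k\le V_0(x)+(a_0+\Gamma_k)\big(\varphi(x)-\varphi^\star\big).$$

So $R_k+a_kP_k$ is bounded, and $(x^k)$ stays in a compact subset of $C$. The sequence $\tau_k\le\tau_0+\Gamma_k/4$ is also bounded. Since $g$ has an affine minorant, (3.1) gives, for some constant $M$,

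$$D(x,y^k)\le D(x,x^k)+\tau_k\big(g(x)-g(y^k)+\langle\nabla f(x^k),x-y^k\rangle\big)-D(y^k,x^k)\le M(1+\|y^k\|)-h(y^k).$$

The right-hand side is bounded above by 1-coercivity. Hence $(y^k)$ also stays in a compact subset of $C$. Lemma 4.3 now applies and gives $\Gamma_k\to\infty$, a contradiction. Therefore $\Gamma_k\to\infty$, and $\liminf_kP_k=0$ by Lemma 4.1.

Next, let $Z$ be as in Lemma 4.2 and let $x^\star\in Z$ be a solution. By (3.9), $D(x^\star,x^k)$ is bounded and $\sum_k\gamma_{k+1}m_k<\infty$. There is thus an optimal limit point $\bar x\in Z$. By (3.10), $D(\bar x,x^k)$ converges. By Lemma 4.2, its limit is zero and $x^k\to\bar x$. ∎

*Proof of assertion 2.* By (3.9), Lemma 4.3 applies with $W=V_0=V_0(x^\star)$. This gives the first bound in (2.4). By (4.2),

$$\sum_{k<K}\omega_kP_k+a_KP_K\le V_0,$$

and the weights sum to $a_0+\Gamma_K$. The second bound follows. By convexity, it also holds at the average $\big(\sum_{k<K}\omega_kx^k+a_Kx^K\big)/(a_0+\Gamma_K)$.

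Finally, (3.10) and (4.7) give $P_{k+1}\le P_k+L\gamma_{k+1}m_k$, and the last term is summable by (3.9). So $(P_k)$ converges, and its limit is zero. ∎

## 5 Counterexamples

### 5.1 Proof of Theorem 2.6

The idea is that $\Delta_k$ grows at most geometrically under B-adaPG. After one step in a region where $h^*$ is nearly affine, the method needs arbitrarily long to recover.

**The kernel.** For $j\ge1$, let

$$F_j=[10^j,\,9\cdot10^j],\qquad I_j=[9\cdot10^j+1,\,9\cdot10^j+2],\qquad p_j=\min_{t\in I_j}e^{-t}.$$

Choose integers $1\le N_1<N_2<\cdots$ such that $\varepsilon_k\le p_{j+2}$ for all $k\ge N_j$. Then choose $\eta_j>0$ with

$$12\cdot3^{N_j}\,10^j\sqrt{\eta_j}<p_j .$$

Let $\nu$ be a smooth function on $\mathbb R$ such that $0<\nu(t)\le e^{-t}$, with equality on $(-\infty,0]$ and on every $I_j$, and such that $\nu\le\eta_j$ on $F_j$. Define

$$\psi(\xi)=\int_{-\xi}^\infty(t+\xi)\nu(t)\,dt,\qquad h=\psi^* .$$

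Then $\psi''(\xi)=\nu(-\xi)>0$, $\psi'$ maps $\mathbb R$ onto $(0,\infty)$, and $\psi(\xi)\to0$ as $\xi\to-\infty$. Hence $h$ is Legendre and 1-coercive, with domain $[0,\infty)$ and $h(0)=0$. It is strictly convex and continuous on its domain, and satisfies Assumption 2.2. The remaining parts of Assumption 2.3 follow from $D(0,\psi'(\xi))=\psi(\xi)$ and Fact 1.1.

**The iterates.** Put $t_k=-h'(x^k)$. Then

$$t_k=t_{k-1}+\gamma_k,\qquad P_k=x^k=\int_{t_k}^\infty\nu,\qquad\Delta_k=\gamma_k\int_{t_{k-1}}^{t_k}\nu\ \ge\ \Big(\int_{t_{k-1}}^{t_k}\sqrt\nu\Big)^2,$$

where the last step is the Cauchy–Schwarz inequality. By Theorem 2.5, $t_k\to\infty$.

For large $k$ we have $\hat\rho_{k+1}\le2$ and $t_{k-1}\ge0$, so $t_{k+1}\le3t_k$. For such $k$, (3.6) gives $E_k\le\frac92\Delta_k$. By (3.3) and (3.7), $\Delta_{k+1}\le E_k+\frac12\Delta_{k+1}$. Thus $\Delta_{k+1}\le9\Delta_k$.

Since $t_{k+1}\le3t_k$ eventually, each $F_j$ with $j$ large contains two consecutive terms $t_{k_j-1},t_{k_j}$. Then $\sqrt{\Delta_{k_j}}\le8\cdot10^j\sqrt{\eta_j}$, and

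$$\int_{t_{k_j}}^{t_{k_j+N_j}}\sqrt\nu\le8\cdot10^j\sqrt{\eta_j}\sum_{i=1}^{N_j}3^i<p_j\le\int_{I_j}\sqrt\nu .$$

So $(t_k)$ has not crossed $I_j$ by iteration $k_j+N_j$. In particular, $x^k\ge\int_{I_{j+1}}\nu\ge p_{j+1}$ for all $k\le N_j$. For $N_{j-1}\le k\le N_j$, this gives $P_k\ge p_{j+1}\ge\varepsilon_k$.

Finally, $(P_k)$ is decreasing, so (4.1) gives $(\Gamma_{k+1}-\gamma_1)P_k\le U_2(0)$. Hence $\Gamma_k=O(1/\varepsilon_k)$. ∎

### 5.2 Strict convexity on the boundary is needed

Bolte and Pauwels [4] showed that mirror descent with a constant stepsize can fail to converge on a linear cost. The following example exhibits the same phenomenon for B-adaPG.

**Example 5.1.** Let $\theta$ be smooth, with $|\theta|,|\theta'|,|\theta''|\le1$ and $\theta(-t)=(-1)^j$ for $t\in F_j$. Put $\chi(s)=e^s\theta(s)$, so that $|\chi|\le e^s$, $|\chi'|\le2e^s$ and $|\chi''|\le4e^s$. On $\mathbb R^2$, define

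$$\psi(\xi)=5e^{\xi_1}+\|\zeta(\xi)\|,\qquad\zeta(\xi)=\big(e^{\xi_1},\,\xi_2-\chi(\xi_1)\big),\qquad h=\psi^* .$$

With $\pi=\zeta/\|\zeta\|$ and $z=\pi_1\nabla\zeta_2-\pi_2\nabla\zeta_1$, we have

$$\nabla\psi=\big((5+\pi_1)e^{\xi_1}-\pi_2\chi',\ \pi_2\big),\qquad\nabla^2\psi=\operatorname{diag}\big((5+\pi_1)e^{\xi_1}-\pi_2\chi'',\,0\big)+\frac{zz^\top}{\|\zeta\|}.$$

Since $z_2=\pi_1>0$, the Hessian is positive definite. So $h$ is Legendre, 1-coercive, and satisfies Assumption 2.2.

The range of $\nabla\psi$ lies in $X=[0,\infty)\times[-1,1]$, and $3e^{\xi_1}\le\partial_1\psi\le8e^{\xi_1}$. For $x\in X$,

$$\psi(\xi)-\langle\xi,x\rangle\ge4e^{\xi_1}-x_1\xi_1 .$$

This shows that $\operatorname{dom}h=X$. As $D(x,\nabla\psi(\xi))=h(x)+\psi(\xi)-\langle\xi,x\rangle$, it also shows that $D(x,\cdot)$ is level bounded. By Fact 1.2, $h$ is continuous on $X$. Hence $D(x,y)\le h(x)+h(2y-x)-2h(y)\to0$ as $C\ni y\to x$. Thus every part of Assumption 2.3 other than strict convexity on the boundary holds.

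Run B-adaPG with $f(x)=x_1$, $g=0$ and $x^0=\nabla\psi(0)$. Then $x^k=\nabla\psi(-\Gamma_k,0)$. Theorem 2.5 gives $\liminf_kx^k_1=0$, so $\Gamma_k\to\infty$. As in §5.1, $(\Gamma_k)$ visits every $F_j$ with $j$ large, and there $x_2^k=(-1)^{j+1}/\sqrt2$. Both $(0,1/\sqrt2)$ and $(0,-1/\sqrt2)$ are therefore optimal limit points. ∎

## 6 Conclusions

For Bregman kernels with zone, B-adaPG converges without damping and without any smoothness beyond differentiability. Its speed depends on the kernel and can be arbitrarily poor. This is not a limitation of linesearch-free methods in general, since B-resPG attains the optimal order for all 1-coercive Legendre kernels.

Several points remain open. The constant $200$ in (2.4) is not optimized, and the rate concerns the best or the averaged iterate rather than the last one. We have not tested B-resPG numerically. Our results also do not settle convergence of the iterates to boundary solutions when Assumption 2.3(2) fails, as it does on curved domains.

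## A Omitted proof

*Proof of Proposition 2.7.* Throughout, $k$ is large, so that $\delta_{k+1}\le4$, $\|v_k\|\le1$, and $x^{k-1},x^k$ lie in the ball of condition 2. Let $L$ be the Lipschitz constant there. Put $\eta_k=\gamma_k+\|u_k\|$, so that $\|\gamma_ks_k\|\le\eta_k$. Let $\|\cdot\|_k$ be the norm induced by $\nabla^2h^*(\nabla h(x^k))\preceq\mu^{-1}I$.

Condition 1 and Taylor's formula show that both $\Delta_k$ and $2D_k$ lie between $e^{-M\eta_k}\|u_k\|_k^2$ and $e^{M\eta_k}\|u_k\|_k^2$. Hence $c_k$ is at least a positive constant times $e^{-2M\eta_k}$.

Since $\Delta_k\ge\mu\|x^k-x^{k-1}\|^2$, we have $\ell_k\le L/\mu$ and $\|v_k\|_k\le(L/\mu)\sqrt{\Delta_k}$. Using condition 1 again,

$$\Lambda_k\le e^{4M\eta_k}\frac{\|u_k-\gamma_kv_k\|_k^2}{\Delta_k}\le e^{4M\eta_k}\Big(e^{M\eta_k/2}+\frac L\mu\eta_k\Big)^2 .$$

The second entry of the minimum in (2.3) is therefore at least

$$\frac{c\,e^{-2M\eta_k}}{e^{M_1\eta_k}-1}$$

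for some $c,M_1>0$. Consequently, there are $\bar\eta,M_2>0$ such that $\sigma_{k+1}=0$ whenever $\eta_k\le\bar\eta$, while $\rho_{k+1}\ge e^{-M_2(1+\eta_k)}$ in all cases.

If $\eta_k+\eta_{k-1}\le\bar\eta$, then $\rho_{k+1}>1.05$ by (4.3). Otherwise, constants can be absorbed into a multiple of $\eta_k+\eta_{k-1}$. Thus, for some $M_3$ and all large $k$,

$$\ln\rho_{k+1}\ge\ln1.05-M_3(\eta_k+\eta_{k-1}).$$

Sum over $k<K$, and use condition 3 and $\ln\gamma_K\le\Gamma_K$. This gives

$$\big(1+2M_3(1+G)\big)\Gamma_K\ge K\ln1.05-o(K).$$

Hence $\liminf_K\Gamma_K/K>0$, and the rate follows from (4.1) with $x=x^\star$. ∎

## References

[1] K. Antonakopoulos and P. Mertikopoulos. Adaptive first-order methods revisited: Convex optimization without Lipschitz requirements. arXiv:2107.08011, 2021.

[2] H. H. Bauschke, J. Bolte and M. Teboulle. A descent lemma beyond Lipschitz gradient continuity: First-order methods revisited and applications. *Math. Oper. Res.* 42:330–348, 2017.

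[3] H. H. Bauschke and J. M. Borwein. Legendre functions and the method of random Bregman projections. *J. Convex Anal.* 4:27–67, 1997.

[4] J. Bolte and E. Pauwels. Curiosities and counterexamples in smooth convex optimization. *Math. Program.* 195, 2022.

[5] G. Chen and M. Teboulle. Convergence analysis of a proximal-like minimization algorithm using Bregman functions. *SIAM J. Optim.* 3:538–543, 1993.

[6] H. Chen, J. Fan and A. M.-C. So. A unified framework for iterate convergence of Bregman proximal methods. arXiv:2608.05536, 2026.

[7] R.-A. Dragomir, A. B. Taylor, A. d'Aspremont and J. Bolte. Optimal complexity and certification of Bregman first-order methods. *Math. Program.* 194, 2022.

[8] F. Kunstner, R. D'Orazio, V. S. Portella and A. Taylor. Mirror Polyak and a primal-dual lifting. arXiv:2608.17252, 2026.

[9] P. Latafat, A. Themelis, L. Stella and P. Patrinos. Adaptive proximal algorithms for convex optimization under local Lipschitz continuity of the gradient. *Math. Program.*, 2024.

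[10] H. Lu, R. M. Freund and Y. Nesterov. Relatively smooth convex optimization by first-order methods, and applications. *SIAM J. Optim.* 28:333–354, 2018.

[11] Y. Malitsky and K. Mishchenko. Adaptive gradient descent without descent. *ICML*, 2020.

[12] Y. Nesterov. Primal subgradient methods with predefined step sizes. *J. Optim. Theory Appl.*, 2024.

[13] K. Oikonomidis, E. Laude, P. Latafat, A. Themelis and P. Patrinos. Adaptive proximal gradient methods are universal without approximation. *ICML*, 2024.

[14] H. Ou, P. Latafat and A. Themelis. Linesearch-free adaptive Bregman proximal gradient for convex minimization under local relative smoothness. arXiv:2508.01353.

[15] E. Pauwels. On the nature of Bregman functions. arXiv:2302.02689.

[16] J. Qiu, L. Mei and J. Zhang. Shuffling the stochastic mirror descent via dual Lipschitz continuity and kernel conditioning. arXiv:2603.16042, 2026.

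[17] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

[18] D. Scieur. ABrA-GD: Adaptive Bregman accelerated gradient descent for relatively smooth and (strongly-)convex optimization. arXiv:2609.38741, 2026.

[19] M. V. Solodov and B. F. Svaiter. An inexact hybrid generalized proximal point algorithm and some new results on the theory of Bregman functions. *Math. Oper. Res.* 25:214–230, 2000.

[20] M. K. Tam and D. J. Uteda. Bregman-golden ratio algorithms for variational inequalities. *J. Optim. Theory Appl.* 199:993–1021, 2023.

[21] N. Tupitsa. It's a TRAP! Transferable-reserve adaptive proximal gradient beyond $1.7/L$ without line search. arXiv:2612.15822, 2026.
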